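\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}
\title[The Energy Threshold for the Hyperbolic Elastic Flow]
{An Elementary Proof of the Energy Threshold\\ for the Elastic Flow in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Spener proved that the elastic flow of closed curves in the hyperbolic plane converges if the initial energy is at most $16$, and that this threshold is optimal. We give short proofs of their theorems. The underlying Reilly-type inequality is obtained in the explicit form $(16-\E)\Len\le 28\,\E$, from one differential identity for the tangent angle and Ptolemy's inequality.
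\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and Context}
An immersed curve $\gamma$ in the hyperbolic plane $\Hyp=\{x+iy\in\C: y>0\}$ has \emph{elastic energy} and length
\[
\E(\gamma)=\int_\gamma\kappa^2\diff s,\qquad \Len(\gamma)=\int_\gamma\diff s,
\]
where $\kappa$ and $s$ are the hyperbolic curvature and arclength. The critical points of $\E$, the \emph{free elastica}, were classified by Langer and Singer \cite{LS84b}. For closed curves, $\frac\pi2\E(\gamma)$ is the Willmore energy of the torus of revolution with profile $\gamma$, and $\E$ is minimized by the \emph{Clifford elastica}
\begin{equation}\label{eq:clifford}
\tau(u)=i+\tfrac{1}{\sqrt2}\,e^{iu},
\end{equation}
see \cite{LS84a}. Dall'Acqua and Spener \cite{DS17}, building on \cite{DKS02}, showed that the $L^2$-gradient flow of $\E$ exists for all times, and that it subconverges once a positive multiple of the length is added to the energy.

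M\"uller and Spener \cite{MS20} found that without this penalization the length stays bounded for initial energies up to $16$, and need not stay bounded above $16$. Their main tool is a lower bound for $\E/\Len$, which was later applied to the Willmore flow of tori \cite{DMSS24}. To prove it they minimize $\E$ at fixed length, parametrize all constrained elastica by elliptic functions, and analyze the closing conditions with the help of the Li--Yau inequality and the four-vertex theorem. Their examples above $16$ arise as limits of the penalized flow. Since $\Len(\gamma)$ determines the conformal class of the torus of revolution, a length bound below $16$ also follows from the compactness theory for surfaces of Willmore energy less than $8\pi$, see \cite{KS12,KL12}. Neither route gives an explicit constant.

The work closest to our method concerns open curves. Eichmann and Grunau \cite[Lemma 4.2]{EG19} and Schlierf \cite[Section 2.1]{Sch23a} obtained a priori bounds for arcs of energy less than $8$, by a contradiction argument involving the vertical component of the tangent. Schlierf deduced a length bound for arcs with fixed endpoints, and showed in \cite{Sch23b} that each singularity of the flow costs energy at least $8$. Lemma \ref{lem:arc} below is a quantitative version of that length bound.

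\subsection{Overview and Main Results}
We prove the three main theorems of \cite{MS20}, the first with an explicit constant. Throughout, $\Sph=\R/\Z$ and all curves are immersed.

\begin{theorem}[Reilly-Type Inequality]\label{thm:reilly}
Every closed curve $\gamma\in W^{2,2}(\Sph,\Hyp)$ satisfies
\begin{equation}\label{eq:reilly}
\frac{\E(\gamma)}{\Len(\gamma)}\ \ge\ \frac{16-\E(\gamma)}{28}.
\end{equation}
In particular, for each $\delta>0$ we have $\E/\Len\ge\delta/28$ on closed curves with $\E\le16-\delta$. On smooth closed curves with $\E\le16+\delta$, the infimum of $\E/\Len$ is zero.
\end{theorem}

The \emph{elastic flow} of a smooth closed curve $f_0$ is the solution $(f_t)_{t\ge0}$ of
\begin{equation}\label{eq:flow}
\partial_tf=-GN,\qquad G:=2\kappa''+\kappa^3-2\kappa .
\end{equation}
Here $N$ is the unit normal, and primes denote derivatives with respect to $s$. Free elastica are the curves with $G\equiv0$.

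\begin{theorem}[Convergence up to the Threshold]\label{thm:conv}
If $\E(f_0)\le16$, then $\Len(f_t)$ is bounded on $[0,\infty)$. Moreover, there are smooth functions $a(t)>0$, $p(t)\in\R$ and constant speed reparametrizations $\tilde f_t$ of $f_t$ such that $a(t)(\tilde f_t-p(t))$ converges smoothly, as $t\to\infty$, to a parametrization of the Clifford elastica \eqref{eq:clifford}.
\end{theorem}

\begin{theorem}[Divergence above the Threshold]\label{thm:div}
For each $\delta>0$ there is a smooth closed curve $f_0$ with $16<\E(f_0)<16+\delta$ for which $\Len(f_t)$ is unbounded. Hence the flow does not converge.
\end{theorem}

The idea behind \eqref{eq:reilly} is that $16=8+8$. An arc that is much longer than its chord has energy at least about $8$, and every long closed curve can be cut into two such arcs. This is carried out in Section \ref{sec:length}.

For the flow we need only two facts about closed free elastica. Section \ref{sec:elastica} derives both from conservation laws, without solving the elastica equation. In Section \ref{sec:opt} we write down figure-eights with energy close to $16$, and Section \ref{sec:proofs} concludes. There we follow the strategy of \cite{MS20}, including their use of the turning number as an obstruction to convergence, but we use none of their results. Apart from textbook facts, we quote only the global existence of the flow and its evolution equations from \cite{DS17}.

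\section{Curves in the Half-Plane}\label{sec:prelim}
The metric of $\Hyp$ is $y^{-2}(\diff x^2+\diff y^2)$, and its distance function satisfies
\begin{equation}\label{eq:dist}
\sinh\frac{\dist(z_1,z_2)}2=\frac{|z_1-z_2|}{2\sqrt{y_1y_2}},\qquad
\Big|\log\frac{y_1}{y_2}\Big|\le\dist(z_1,z_2)
\end{equation}
for $z_j=x_j+iy_j$. Let $\gamma=x+iy$ be parametrized by hyperbolic arclength, and let $\theta$ be a continuous argument of $\gamma'$. The curvature vector is $\gamma''+i\gamma'^2/y=\kappa N$ with $N=i\gamma'$. Thus
\begin{equation}\label{eq:theta}
\gamma'=ye^{i\theta},\qquad(\log y)'=\sin\theta,\qquad\kappa=\theta'+\cos\theta .
\end{equation}
If $\gamma$ is of class $W^{2,2}$, then $\theta\in W^{1,2}$ and the last identity holds almost everywhere.

The \emph{turning number} of a closed curve is the integer $T[\gamma]=\frac1{2\pi}\int_\gamma\theta'\diff s$. It is continuous in the $C^1$-topology, hence constant along the flow, and it changes sign when the orientation is reversed. It is preserved by injective holomorphic maps $\Phi\colon\Hyp\to\C$, because $\Phi'$ has a continuous argument on $\Hyp$. This applies to orientation preserving isometries and to the passage to the Poincar\'e disc.

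\section{Bounding Length by Energy}\label{sec:length}

\begin{lemma}[Arcs and Chords]\label{lem:arc}
Let $\gamma\in W^{2,2}((0,\ell),\Hyp)$ be an arc of length $\ell$ and energy $E$ whose endpoints have distance $d$. Then
\[
(8-E)(\ell-d)\le4E .
\]
\end{lemma}

\begin{proof}
Since $d\le\ell$, we may assume $E<8$. Parametrize by arclength and apply an isometry so that $\gamma'(0)$ points vertically downwards. Then $w:=1+\sin\theta\ge0$ vanishes at $s=0$, and \eqref{eq:theta} gives
\[
w'=\kappa\cos\theta-\cos^2\theta .
\]
Completing the square in two ways, we get $4w'\le\kappa^2$ and $2w'+\cos^2\theta\le\kappa^2$. Integration from $s=0$ yields
\[
w\le\frac E4\quad\text{on }[0,\ell],\qquad\int_0^\ell\cos^2\theta\diff s\le E .
\]
As $\cos^2\theta=(2-w)w$, it follows from \eqref{eq:theta} and \eqref{eq:dist} that
\[
E\ge\Big(2-\frac E4\Big)\int_0^\ell w\diff s
=\Big(2-\frac E4\Big)\Big(\ell+\log\frac{y(\ell)}{y(0)}\Big)
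\ge\Big(2-\frac E4\Big)(\ell-d).\qedhere
\]
\end{proof}

The next lemma is a familiar fact from the study of the distortion of closed curves, compare \cite{Gro99}. The hyperbolic form of Ptolemy's inequality in its proof is classical, see \cite{Val70}.

\begin{lemma}[A Short Chord]\label{lem:chord}
Every closed curve of length $L$ in $\Hyp$ can be cut into two arcs of length $L/2$ at two points of distance at most $\sqrt2L/4$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_4$ divide the curve into four consecutive arcs of length $L/4$, and put $d_{jk}=\dist(z_j,z_k)$. Ptolemy's inequality in $\C$ reads
\[
|z_1-z_3||z_2-z_4|\le|z_1-z_2||z_3-z_4|+|z_2-z_3||z_4-z_1| .
\]
Divide by $4\sqrt{y_1y_2y_3y_4}$. By \eqref{eq:dist} and the convexity of $\sinh$ on $[0,\infty)$,
\[
\sinh\frac{d_{13}}2\,\sinh\frac{d_{24}}2\le2\sinh^2\frac L8\le\sinh^2\frac{\sqrt2L}8 .
\]
Hence $d_{13}$ or $d_{24}$ is at most $\sqrt2L/4$.
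\end{proof}

\begin{prop}[The Length Bound]\label{prop:length}
A closed $W^{2,2}$-curve of length $L$ and energy $E$ satisfies $(16-E)L\le28E$.
\end{prop}

\begin{proof}
We may assume $E<16$. Apply Lemma \ref{lem:arc} to the two arcs from Lemma \ref{lem:chord} and add the results. This gives $(16-E)(L/2-d)\le4E$ with $L/2-d\ge(2-\sqrt2)L/4\ge L/7$.
\end{proof}

\begin{remark}
The same bound holds in every complete simply connected manifold $(M,g)$ of sectional curvature at most $-1$, in particular in $\mathbb H^n$. In Lemma \ref{lem:arc}, let $r$ be the distance from $\exp_{\gamma(0)}(-(\ell+1)\gamma'(0))$ and put $w=1-(r\circ\gamma)'$. Then $w(0)=0$ and $\int w\diff s\ge\ell-d$. The Hessian comparison $\nabla^2r\ge g-\diff r^2$ gives $w'\le|\kappa|c-c^2$ with $c=\sqrt{(2-w)w}$, and the proof proceeds with $c$ in place of $\cos\theta$. Lemma \ref{lem:chord} follows from the quadrilateral inequality $d_{13}^2+d_{24}^2\le d_{12}^2+d_{23}^2+d_{34}^2+d_{41}^2$ of nonpositively curved spaces.
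\end{remark}

\section{Closed Free Elastica}\label{sec:elastica}
The following facts are proved in \cite{LS84b,MS20} by means of elliptic integrals. The constant vector $V$ below is the Killing field of Langer and Singer \cite[Proposition 2.1]{LS84b}, written in the hyperboloid model.

\begin{prop}[Turning Number and Energy Gap]\label{prop:elastica}
Let $\gamma$ be a closed free elastica. Then $T[\gamma]\ne0$. If $\E(\gamma)\le16$, then $\E(\gamma)=4\pi$ and $\gamma$ is a reparametrization of $\mu\tau+\nu$ for some $\mu>0$, $\nu\in\R$.
\end{prop}

\begin{proof}
\textbf{Step 1: The curve has a center.} View $\Hyp$ as the upper unit hyperboloid in Minkowski space $\R^{2,1}$. Then $\gamma''=\gamma+\kappa N$, $N'=-\kappa\gamma'$ and $\det(\gamma,\gamma',N)=1$. The vector
\[
V:=2\kappa\gamma-2\kappa'\gamma'+\kappa^2N
\]
satisfies $V'=-G\gamma'=0$. It is therefore constant, and
\begin{equation}\label{eq:V}
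\langle V,\gamma\rangle=-2\kappa,\qquad\det(V,\gamma,\gamma')=\kappa^2 .
\end{equation}
There are no closed geodesics in $\Hyp$, so $\kappa\not\equiv0$ and $V\neq0$.

Suppose that $V$ is not timelike. Then it lies in a spacelike or null plane through the origin, and such a plane misses the hyperboloid. Choose a basis $(V,A,B)$ of determinant $1$ such that $V$ and $B$ span this plane. Let $\xi,\eta$ be the coefficients of $A,B$ in $\gamma$. Then $\xi$ has no zero, and $(\eta/\xi)'=\kappa^2/\xi^2$ by \eqref{eq:V}. This is impossible, since $\eta/\xi$ is periodic.

Thus $V=c\,o$ for some $o\in\Hyp$ and $c\ne0$. Reversing the orientation of $\gamma$ changes the sign of $V$, so we may assume $c>0$.

\textbf{Step 2: The curve winds around its center.} By \eqref{eq:V} we have $\kappa>0$, and $\gamma$ avoids $o$. In geodesic polar coordinates $(r,\varphi)$ about $o$, \eqref{eq:V} becomes
\[
c\cosh r=2\kappa,\qquad c\,\varphi'\sinh^2r=\kappa^2 .
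\]
Hence $\varphi'>0$, and $\varphi$ increases along $\gamma$ by $2\pi m$ for an integer $m\ge1$. The angle $\alpha$ from $\partial_r$ to $\gamma'$ satisfies $\sin\alpha=\varphi'\sinh r>0$, so it is a periodic function with values in $(0,\pi)$. In the Poincar\'e disc centered at $o$, the tangent has argument $\varphi+\alpha$. Therefore $T[\gamma]=m\neq0$. Moreover, Liouville's formula $\kappa=\alpha'+\varphi'\cosh r$ gives
\begin{equation}\label{eq:fenchel}
\int_\gamma\kappa\diff s=\int_\gamma\cosh r\diff\varphi>2\pi .
\end{equation}

\textbf{Step 3: The energy.} For $\zeta:=\kappa^2-2-2i\kappa'$, the equation $G=0$ yields $\zeta'=i\kappa\zeta$. Thus $\zeta=\rho e^{i\psi}$ with a constant $\rho\ge0$ and $\psi'=\kappa$.

Suppose that $\rho>0$. Since $\zeta$ is periodic, $\psi$ increases along $\gamma$ by $2\pi n$ for an integer $n$, and $n\ge2$ by \eqref{eq:fenchel}. From $2+\rho\cos\psi=\kappa^2>0$ we get $\rho<2$ and
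\[
\E(\gamma)=\int_\gamma\kappa\diff\psi=n\int_0^{2\pi}\sqrt{2+\rho\cos\psi}\,\diff\psi .
\]
The last integral is a concave function of $\rho\in[0,2]$. It equals $2\sqrt2\pi>8$ at $\rho=0$ and $8$ at $\rho=2$, so it exceeds $8$ for $\rho<2$. Hence $\E(\gamma)>16$.

If $\E(\gamma)\le16$, we must therefore have $\rho=0$. Then $\kappa\equiv\sqrt2$ and $r$ is constant, so $\gamma$ is an $m$-fold circle with $\coth r=\sqrt2$. Its length is $2\pi m\sinh r=2\pi m$ and its energy is $4\pi m$, which forces $m=1$. Finally, $\tau$ is a circle of this radius, and the isometries $z\mapsto\mu z+\nu$ act transitively on $\Hyp$.
\end{proof}

\section{Optimality of the Threshold}\label{sec:opt}
Equality in the estimate $4w'\le\kappa^2$ of Lemma \ref{lem:arc} means $\theta'=\cos\theta$ or $\cos\theta=0$. The first equation describes the catenary, whose energy is $8$, compare \cite[Section 2.1]{Sch23a}. We bend it slightly so that it forms a loop, and then double the loop.

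\begin{prop}[Explicit Figure-Eights]\label{prop:eight}
For all $\delta,\Lambda>0$ there is a smooth closed curve $\gamma$ with $T[\gamma]=0$, $\E(\gamma)<16+\delta$ and $\Len(\gamma)>\Lambda$.
\end{prop}

\begin{proof}
For $\varepsilon>0$ define the $C^2$-curve $\beta=x+iy$ by
\[
\theta'=|\cos\theta|+\varepsilon,\qquad\beta'=ye^{i\theta},\qquad\theta(0)=0,\quad\beta(0)=i .
\]
The functions $\theta$ and $x$ are odd, while $y$ and $\kappa$ are even. The angle $\theta$ reaches $\frac\pi2$ at
\[
\sigma=\int_0^{\pi/2}\frac{\diff\theta}{\cos\theta+\varepsilon},
\]
and $\theta(2\sigma-s)=\pi-\theta(s)$. Since $y$ increases strictly on $[0,2\sigma]$,
\[
x(\sigma)>0,\qquad x(2\sigma)=\int_0^\sigma\big(y(s)-y(2\sigma-s)\big)\cos\theta(s)\diff s<0 .
\]
So $x(b)=0$ for some $b\in(\sigma,2\sigma)$, and $\beta(-b)=\beta(b)$.

On $[0,\sigma]$ we have $\kappa^2=(2\cos\theta+\varepsilon)^2\le(4\cos\theta+\varepsilon)\theta'$, and on $[\sigma,2\sigma]$ we have $\kappa^2=\varepsilon^2\le\varepsilon\theta'$. The loop $\beta|_{[-b,b]}$ therefore has energy at most $2(4+\pi\varepsilon)$.

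Let $R$ be the hyperbolic rotation by $\pi$ about $\beta(b)$. Define $\gamma$ on $\R/4b\Z$ by
\[
\gamma=\beta\quad\text{on }[-b,b],\qquad\gamma(b+s)=R\big(\beta(b-s)\big)\quad\text{for }s\in[0,2b].
\]
The differential of $R$ at its fixed point is $-\mathrm{id}$, so $\gamma$ is $C^1$ at both junctions and hence of class $W^{2,2}$. Its energy is at most $16+4\pi\varepsilon$, and its length $4b>4\sigma$ tends to infinity as $\varepsilon\to0$. As $R\circ\gamma$ is $\gamma$ traversed backwards, $T[\gamma]=T[R\circ\gamma]=-T[\gamma]$, so $T[\gamma]=0$.

Choose $\varepsilon$ small and mollify. This suffices because $\E$, $\Len$ and $T$ are continuous on immersions in the $W^{2,2}$-topology.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}
By \cite[Theorem 1.1 (i)]{DS17}, every smooth closed curve $f_0$ gives rise to a smooth solution of \eqref{eq:flow} on $\Sph\times[0,\infty)$. It satisfies
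\begin{equation}\label{eq:decay}
\frac{\diff}{\diff t}\E(f_t)=-\int_{f_t}G^2\diff s .
\end{equation}
Let $\tilde f_t$ be any orientation preserving constant speed reparametrization of $f_t$. We fix smooth functions $a(t)>0$ and $p(t)\in\R$ by requiring that
\begin{equation}\label{eq:normal}
\hat f_t:=a(t)\big(\tilde f_t-p(t)\big)\quad\text{has mean value }\frac i{\sqrt2}.
\end{equation}
This is the mean value of $\tau$ with respect to hyperbolic arclength, since $\tau$ is symmetric about the imaginary axis, has hyperbolic length $2\pi$, and $\int_\tau y\diff s$ is its Euclidean length $\sqrt2\pi$.

\begin{lemma}[Subconvergence]\label{lem:sub}
Suppose that $\Len(f_t)$ is bounded. Then every sequence $t_j\to\infty$ has a subsequence along which $\hat f_{t_j}$ converges smoothly to a closed free elastica $f_\infty$ with $\E(f_\infty)\le\E(f_0)$ and $T[f_\infty]=T[f_0]$.
\end{lemma}

This is the standard compactness argument of \cite{DKS02,DS17}, in the form used in \cite{MS20}. Since \cite{DS17} states it only for the penalized flow, we include the proof in Appendix \ref{app}.

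\begin{proof}[Proof of Theorem \ref{thm:reilly}]
Inequality \eqref{eq:reilly} is Proposition \ref{prop:length}. The last assertion follows from Proposition \ref{prop:eight} by letting $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Proposition \ref{prop:elastica}, no closed free elastica has energy exactly $16$. Hence \eqref{eq:decay} gives $\E(f_1)<16$, also when $\E(f_0)=16$. Proposition \ref{prop:length} then yields
\[
\Len(f_t)\le\frac{28\,\E(f_1)}{16-\E(f_1)}\qquad\text{for }t\ge1,
\]
so the length is bounded on $[0,\infty)$. By Proposition \ref{prop:elastica}, every limit $f_\infty$ in Lemma \ref{lem:sub} is a constant speed parametrization of some $\mu\tau+\nu$, and \eqref{eq:normal} forces $\mu=1$ and $\nu=0$. Its orientation is determined by $T[f_0]$, so only its starting point can depend on the subsequence. Let each $\tilde f_t$ start at a lowest point of the curve. Then $f_\infty$ starts at the lowest point of $\tau$. All subsequential limits thus coincide, and $\hat f_t$ converges.
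\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
By Proposition \ref{prop:eight} there is a smooth closed curve $f_0$ with $T[f_0]=0$ and $\E(f_0)<16+\delta$. If $\Len(f_t)$ were bounded, Lemma \ref{lem:sub} would produce a closed free elastica of turning number zero, contrary to Proposition \ref{prop:elastica}. So $\Len(f_t)$ is unbounded, and $\E(f_0)>16$ by Theorem \ref{thm:conv}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:sub}}\label{app}
Fenchel's theorem in $\R^2$ and \eqref{eq:theta} give $2\pi\le\int|\theta'|\diff s\le\sqrt{\E\Len}+\Len$. Hence $\Len(f_t)$ stays in a compact subset of $(0,\infty)$. All constants below are independent of $t$.

By \cite[Lemma 2.4]{DS17}, the flow satisfies
\[
\partial_t\kappa=-G''-(\kappa^2-1)G,\qquad\partial_t(\diff s)=\kappa G\diff s .
\]
In particular $\partial_t\partial_s=\partial_s\partial_t-\kappa G\,\partial_s$. Induction on $m\ge0$ and integration by parts give
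\[
\frac{\diff}{\diff t}\|\kappa^{(m)}\|_{L^2}^2+4\|\kappa^{(m+2)}\|_{L^2}^2=R_m .
\]
Here $R_m$ is a linear combination of integrals $\int\kappa^{(j_1)}\cdots\kappa^{(j_q)}\diff s$ with $q\in\{2,4,6\}$, all $j_l\le m+1$, and $j_1+\dots+j_q+\frac q2\le2m+4$. For $j\le m+1$ we use the Gagliardo--Nirenberg inequality
\[
\|\kappa^{(j)}\|_{L^q}\le C\|\kappa\|_{L^2}^{1-\omega}\big(\|\kappa\|_{L^2}+\|\kappa^{(m+2)}\|_{L^2}\big)^{\omega},
\qquad\omega=\frac{j+\frac12-\frac1q}{m+2}.
\]
Together with H\"older's inequality and $\|\kappa\|_{L^2}^2\le\E(f_0)$, it gives
\[
|R_m|+\|\kappa^{(m)}\|_{L^2}^2\le C_m\big(1+\|\kappa^{(m+2)}\|_{L^2}\big)^{\frac{2m+3}{m+2}} .
\]
The exponent is less than $2$, so Young's inequality yields
\[
\frac{\diff}{\diff t}\|\kappa^{(m)}\|_{L^2}^2+\|\kappa^{(m)}\|_{L^2}^2\le C_m' .
\]
Thus every derivative of $\kappa$ is bounded uniformly in $t$, in $L^2$ and hence pointwise. The function $t\mapsto\int G^2\diff s$ therefore has a bounded derivative. It is integrable by \eqref{eq:decay}, so it tends to zero.

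By \eqref{eq:normal} and the length bound, the curves $\hat f_t$ lie in a fixed compact subset of $\Hyp$. Their speeds $\Len(f_t)$ are bounded above and away from zero, and \eqref{eq:theta} bounds all their derivatives. The Arzel\`a--Ascoli theorem gives a subsequence that converges smoothly to an immersion $f_\infty$ with $G\equiv0$. The assertions on $\E$ and $T$ follow by continuity.\qed

\begin{thebibliography}{DMSS24}

\bibitem[DKS02]{DKS02}
G.~Dziuk, E.~Kuwert, and R.~Sch\"atzle, \emph{Evolution of elastic curves in $\mathbb R^n$: existence and computation}, SIAM J. Math. Anal. \textbf{33} (2002), 1228--1245.

\bibitem[DMSS24]{DMSS24}
A.~Dall'Acqua, M.~M\"uller, R.~Sch\"atzle, and A.~Spener, \emph{The Willmore flow of tori of revolution}, Anal. PDE \textbf{17} (2024), 3079--3124.

\bibitem[DS17]{DS17}
A.~Dall'Acqua and A.~Spener, \emph{The elastic flow of curves in the hyperbolic plane}, arXiv:1710.09600 (2017).

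\bibitem[EG19]{EG19}
S.~Eichmann and H.-Ch.~Grunau, \emph{Existence for Willmore surfaces of revolution satisfying non-symmetric Dirichlet boundary conditions}, Adv. Calc. Var. \textbf{12} (2019), 333--361.

\bibitem[Gro99]{Gro99}
M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Progress in Mathematics, vol.~152, Birkh\"auser, Boston, 1999.

\bibitem[KL12]{KL12}
E.~Kuwert and Y.~Li, \emph{$W^{2,2}$-conformal immersions of a closed Riemann surface into $\mathbb R^n$}, Comm. Anal. Geom. \textbf{20} (2012), 313--340.

\bibitem[KS12]{KS12}
E.~Kuwert and R.~Sch\"atzle, \emph{Closed surfaces with bounds on their Willmore energy}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 605--634.

\bibitem[LS84a]{LS84a}
J.~Langer and D.~Singer, \emph{Curves in the hyperbolic plane and mean curvature of tori in $3$-space}, Bull. London Math. Soc. \textbf{16} (1984), 531--534.

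\bibitem[LS84b]{LS84b}
J.~Langer and D.~Singer, \emph{The total squared curvature of closed curves}, J. Differential Geom. \textbf{20} (1984), 1--22.

\bibitem[MS20]{MS20}
M.~M\"uller and A.~Spener, \emph{On the convergence of the elastic flow in the hyperbolic plane}, Geom. Flows \textbf{5} (2020), 40--77; arXiv:1901.03157.

\bibitem[Sch23a]{Sch23a}
M.~Schlierf, \emph{On the convergence of the Willmore flow with Dirichlet boundary conditions}, arXiv:2303.05374 (2023).

\bibitem[Sch23b]{Sch23b}
M.~Schlierf, \emph{Singularities of the hyperbolic elastic flow: convergence, quantization and blow-ups}, arXiv:2311.05978 (2023).

\bibitem[Val70]{Val70}
J.~E. Valentine, \emph{An analogue of Ptolemy's theorem and its converse in hyperbolic geometry}, Pacific J. Math. \textbf{34} (1970), 817--825.

\end{thebibliography}

\end{document}
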